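\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{microtype,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\myparagraph}{\subparagraph*}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde O}
\newcommand{\simi}{\mathsf{sim}}
\newcommand{\ins}{\mathsf{in}}
\newcommand{\mem}{\mathsf{mem}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\tM}{\mathsf{M}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\sweep}{\textsc{Sweep}}

\title{Alignment of RNA Secondary Structures in Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An RNA secondary structure is a string with non-crossing arcs. When two structures are aligned, an arc can be matched, removed, broken or altered. The known dynamic programs for this problem take $O(n^4)$ time [Blin et al., IEEE/ACM TCBB, 2010], even if one of the inputs has no arcs [Jiang et al., J.\ Comput.\ Biol., 2002]. We show that $O(n^3)$ time and $O(n^2)$ space suffice for every fixed integer scoring scheme with linear gap costs. The exponent is optimal under the Strong Exponential Time Hypothesis. More precisely, for lengths $n,m$ and integer scores up to $W$ we need $O(Wnm(n+m))$ time, and $O(Wnm^2)$ time if the second input has no arcs. In the latter case we also handle arbitrary real scores over $\sigma$ letters in $O(nm^{3-1/\sigma})$ time, and affine gap costs in $\Ot(Wnm^{\omega+\eps})$ time. Both extensions are harder for a reason: under the clique conjecture, combinatorial algorithms need $n^{4-1/(\sigma-4)-o(1)}$ time for the first one (when $\sigma\ge5$) and $n^{4-o(1)}$ time for the second.
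\end{abstract}

\section{Introduction}

Two strings can be aligned in quadratic time by a textbook dynamic program~\cite{WF74}. For RNA this is not enough, as related molecules may differ in many letters and still fold in the same way. The base pairs have to be compared as well. The usual model is a string in which the base pairs form non-crossing arcs~\cite{Evans99}.

Jiang, Lin, Ma and Zhang~\cite{JLMZ02} proposed the following operations for such strings. Unpaired letters are substituted, inserted and deleted as usual. An arc can be \emph{matched} with another arc, \emph{removed} together with its ends, \emph{broken} (both ends stay as unpaired letters) or \emph{altered} (only one end stays). The last two operations make it possible to compare a known structure with a bare sequence. The resulting edit distance between two structures is NP-hard~\cite{BFRS07}, so Blin et al.~\cite{BDDHT10} consider alignments in which the arcs of both inputs together still form a secondary structure. If one input has no arcs, this is no restriction.

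Aligning a structure of length $n$ with a sequence of length $m$ has been studied under several names: alignment to a covariance model~\cite{ED94}, which underlies RNA homology search~\cite{NE13}, structure inference~\cite{BMR95}, general edit distance~\cite{JLMZ02} and longest arc-preserving common subsequence~\cite{JLMZ04}. All these algorithms spend $\Theta(m^3)$ time at every branching of the structure, so $\Theta(nm^3)$ time in the worst case, and so does the more recent method based on tree decompositions~\cite{RPBD12}. A branching is a max-plus product, so fast products can be plugged in. This gives, for instance, $O(nm^{2.993})$ time for real scores~\cite{AVW26,EZ26} and $\Ot(nm^{(3+\omega)/2})$ time for small integers~\cite{CDXZ22,JPSX26}, where $\omega$ is the exponent of matrix multiplication. The second bound stays above $nm^{2.5}$ whatever $\omega$ is. For two structures, Blin et al.~\cite{BDDHT10} extended the recurrence of Jiang, Wang and Zhang~\cite{JWZ95} and obtained $O(n^4)$ time. Their algorithm is quadratic on average~\cite{HDD10}, but we know of no better worst-case bound.

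Tree edit distance, in which arcs are never broken or altered, left the quartic bound behind long ago. Klein~\cite{Klein98} reached $O(n^3\log n)$, Demaine et al.~\cite{DMRW09} reached $O(n^3)$, and Dudek and Gawrychowski~\cite{DG18} did the same for unrooted trees. Subcubic algorithms followed~\cite{Mao21,NPSVXY25}. The cubic algorithms grow their subproblems by one edge at a time, and an edge that is not matched simply disappears. A broken arc does not disappear: its two ends are placed far apart and scored together. This leaves the question of whether the additional operations really cost a factor of $n$.

\myparagraph{Our contribution.}
For linear gap costs and small integer scores they do not. We align two structures with integer scores at most $W$ in $O(Wnm(n+m))$ time and $O(Wnm)$ space, and a structure with a sequence in $O(Wnm^2)$ time. The algorithm is deterministic and combinatorial. In particular, the general edit distance to a sequence with fixed rational costs~\cite{JLMZ02} and the longest arc-preserving common subsequence with a sequence~\cite{JLMZ04} take $O(nm^2)$ time. There is a fixed scoring scheme for which the exponent $3$ is optimal under the Strong Exponential Time Hypothesis (SETH).

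We then examine both assumptions when the second input is a sequence. For arbitrary real scores over $\sigma$ letters, the same algorithm runs in $O(nm^{3-1/\sigma})$ time, which is $O(nm^{2.75})$ for RNA. For affine gap costs we obtain $\Ot(Wnm^{\omega+\eps})$ time. Under the clique conjecture, a combinatorial algorithm cannot have an exponent below $4-1/(\sigma-4)$ in the first case, or below $4$ in the second. Thus gap opening costs, which are free for strings, cost a combinatorial algorithm a whole factor of $n$ here. We do not determine the exact exponent for real scores over a given alphabet, or for affine gaps when matrix multiplication is allowed.

Our analysis resembles that of the cubic algorithm of Dudek and Gawrychowski~\cite{DG18}. They do not use one global threshold between cheap and expensive subtrees. The resolution at which one tree is processed depends on the size of the subtree currently considered in the other. Small subtrees are then paid for quadratically in their size, as in~\cite{DMRW09}, and big subtrees branch only rarely. Our analysis likewise has a separate threshold for every node of the second input. Their divide and conquer over rootings adds one edge at a time, whereas we use the fact that a short substring has few distinct scores, and visit only the places where its score grows. This device is classical for strings~\cite{Hirschberg77}, and Mao~\cite{Mao21} used it for unweighted tree edit distance. For two structures, the table of a concatenation is not a product of the tables of its parts, so we apply the device inside the recurrence.

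\myparagraph{Roadmap.}
Section~\ref{se:prelim} defines the problem and recalls the quartic algorithm. Section~\ref{se:plain} treats a structure and a sequence, first with integer and then with real scores, and Section~\ref{se:two} extends the algorithm to two structures. Affine gaps are the subject of Section~\ref{se:affine}. The space bound is proved in Section~\ref{se:impl} and the lower bounds in Section~\ref{se:lower}.

\section{Preliminaries}\label{se:prelim}

A \emph{structure} is a string in which some pairs of positions are connected by arcs, so that no two arcs cross or share an end. A position is \emph{free} if it is not an end of an arc, and a structure without arcs is \emph{plain}. The input consists of structures $A$ and $B$ of lengths $n,m\ge1$.

An alignment is a sequence of columns. Each column is a match $(p,q)$, a deletion $(p,-)$ or an insertion $(-,q)$. The positions $p$ of $A$ appear exactly once each and in order, and so do the positions $q$ of $B$. Every arc connects two columns, and we call such a pair of columns a \emph{link}. An arc of $A$ and an arc of $B$ may define the same link. We require that distinct links neither cross nor share a column, which is automatic if $B$ is plain. The \emph{elements} of an alignment are its links and the columns that belong to no link. So an element is one of the following:
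\begin{itemize}
\item a column with one or two free positions,
\item two arcs matched with each other,
\item an arc with zero, one or two ends matched with free positions of the other input, that is, a removed, altered or broken arc.
\end{itemize}
The cost of an alignment is the sum of the costs of its elements. The cost of an element can be any function of its positions that is computable in constant time.

It is easier to maximize a score. The deletion cost of an arc or a free position is the cost of the element that contains nothing else. The \emph{score} of an element is the total deletion cost of the arcs and free positions in it, minus its own cost. Every arc and free position lies in exactly one element, so the cheapest alignment is the one with the largest total score. Elements without a match have score $0$. We call the scores \emph{$W$-bounded}, for an integer $W\ge1$, if each of them is $-\infty$ or an integer not exceeding $W$. For example, the longest arc-preserving common subsequence with a plain $B$ has $1$-bounded scores: an element with exactly one match, of equal letters, scores $1$, and every other element with a match scores $-\infty$.

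\myparagraph{Naming convention.}
A structure is an ordered tree whose nodes are a root, the arcs and the free positions. The parent of a node is the innermost arc that encloses it, or the root if there is none. The root and the arcs are called \emph{inner} nodes. We identify a node $u$ with the substring that it covers, including the ends of the arc, and write $|u|$ for its length.

Throughout, $u$ is a node of $A$ with children $u_1,\dots,u_a$, and $v$ is a node of $B$ with children $v_1,\dots,v_b$. A \emph{run} is a substring $u(x,x']=u_{x+1}\cdots u_{x'}$ with $0\le x\le x'\le a$, and $\ins(u)=u(0,a]$. The same notation applies to $B$. Over all inner nodes, $a+1$ sums to at most $2n+1$ and $b+1$ to at most $2m+1$. For runs $F$ and $G$, let $\simi(F,G)$ be the largest score of their alignment.

\begin{observation}\label{obs:mono}
The value $\simi(F,G)$ is non-negative and does not decrease when $F$ or $G$ is extended by further siblings. For $W$-bounded scores it is at most $W\min(|F|,|G|)$.
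\end{observation}
Indeed, a sibling can be deleted or inserted for score $0$, and an element with a positive score contains a position of each run.

\myparagraph{Dynamic programming.}
Cut an alignment of two runs at every place that is not spanned by a link. Each resulting \emph{piece} is either a single column, or an outermost link together with all columns between its ends. No arc is cut, so the content of a piece in each of the inputs is a run, possibly empty. A piece is \emph{led} by a node if it is a single column containing this free position, or if its outermost link is defined by this arc. The content of the piece in the input containing that node is then exactly the node.

For a non-root node $u$ of $A$ and an inner node $v$ of $B$, let $H_u^v[y,y']$ be the largest score of a piece led by $u$ whose content in $B$ is a run $v(z,z']$ with $y\le z\le z'\le y'$. This value does not decrease when the interval grows, and
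\[
0\le H_u^v[y,y']\le \simi(u,v(y,y']).
\]
The table $H_v^u[x,x']$ is defined in the same way with the inputs exchanged. The next two lemmas restate the recurrence of~\cite{JWZ95,BDDHT10}.

\begin{lemma}\label{le:dp}
Fix inner nodes $u,v$ and $0\le y_0\le b$, and let $\phi(x,y)=\simi(u(0,x],v(y_0,y])$. Then $\phi(0,y)=\phi(x,y_0)=0$, and for $x>0$ and $y>y_0$,
\[
\phi(x,y)=\max\begin{cases}
\phi(x,y-1),\\
\phi(x-1,z)+H_{u_x}^v[z,y] & \text{for } y_0\le z\le y,\\
\phi(z,y-1)+H_{v_y}^u[z,x] & \text{for } 0\le z\le x, \text{ if $v_y$ is an arc.}
\end{cases}
\]
\end{lemma}
\begin{proof}
Alignments can be concatenated, so no term exceeds $\phi(x,y)$. The last piece of an optimal alignment is an insertion of the free position $v_y$, or it is led by $u_x$, or it is led by the arc $v_y$. Removing it shows that the corresponding term is at least $\phi(x,y)$.
\end{proof}

\begin{lemma}\label{le:H}
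The table $H_u^v$ can be computed in $O((b+1)^2)$ time, provided that for an arc $u$ we know all values $\simi(\ins(u),v(y,y'])$ and the values $\simi(\ins(u),\ins(v_y))$ for all arcs $v_y$.
\end{lemma}
\begin{proof}
Let $P[y,y']$ be the largest score of a piece led by $u$ whose content in $B$ is exactly $v(y,y']$. If $u$ is free, the piece is a single column and $P[y,y']$ is immediate.

If $u$ is an arc, there are at most five candidates. In four of them, the left end of $u$ is deleted or matched with a free $v_{y+1}$, the right end is deleted or matched with a free $v_{y'}$, and the columns in between align $\ins(u)$ with the rest of the run. In the fifth, $y'=y+1$ and $u$ is matched with the arc $v_{y'}$, and the columns in between align $\ins(u)$ with $\ins(v_{y'})$. Each candidate is the score of one element plus one known value.

Finally, $H_u^v[y,y]=0$, and $H_u^v[y,y']=\max(P[y,y'],H_u^v[y+1,y'],H_u^v[y,y'-1])$ for $y<y'$.
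\end{proof}

\myparagraph{The quartic algorithm.}
For a pair $u,v$, one evaluates Lemma~\ref{le:dp} for every $y_0$, and also with the inputs exchanged. This takes $O((a+1)(b+1)(a+b+1)^2)$ time, which is quartic when the degrees are linear. The tables themselves have only cubic total size, so the bottleneck is the maximum over $z$.

\section{\texorpdfstring{$O(Wnm^2)$}{O(Wnm2)} Algorithm for a Plain Sequence}\label{se:plain}

In this section $B$ is plain. Its only inner node is the root $v$, so $b=m$ and the third case of Lemma~\ref{le:dp} never applies. We keep writing $v$ and $b$, because the same procedure is used in Section~\ref{se:two}.

\subsection{Visiting Only the Steps}

The \emph{steps} of a non-decreasing sequence are its first index and all indices at which it strictly increases. We store every row $H_u^v[y,\cdot]$ as the list of its steps together with their values. Algorithm~\ref{alg:sweep} evaluates Lemma~\ref{le:dp} by pushing values forward, only from the steps of the current row and only to the steps of $H$.

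\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Function{\sweep}{$u,v,y_0$}
\State $f[x,y]:=0$ for all $0\le x\le a$ and $y_0\le y\le b$
\For{$x=0,\dots,a$}
\For{$y=y_0,\dots,b$}
\State $f[x,y]:=\max(f[x,y],f[x-1,y],f[x,y-1])$, ignoring cells out of range\label{line:close}
\If{$x<a$ \textbf{and} ($y=y_0$ \textbf{or} $f[x,y]>f[x,y-1]$)}
\ForAll{steps $y'$ of $H_{u_{x+1}}^v[y,\cdot]$}
\State $f[x+1,y']:=\max(f[x+1,y'],\,f[x,y]+H_{u_{x+1}}^v[y,y'])$\label{line:push}
\EndFor
\EndIf
\EndFor
\EndFor
\EndFunction
\end{algorithmic}
\caption{Computes $\simi(\ins(u),v(y_0,y])$ for all $y\ge y_0$.}
\label{alg:sweep}
\end{algorithm}

\begin{lemma}\label{le:sweep}
After line~\ref{line:close} is executed for $(x,y)$, we have $f[x,y]=\phi(x,y)$.
\end{lemma}
\begin{proof}
We use induction in the order of the loops. By Observation~\ref{obs:mono} and Lemma~\ref{le:dp}, no value written into a cell exceeds the corresponding $\phi$. This settles the cases $x=0$ and $y=y_0$. Otherwise, we show that $f[x,y]$ is at least every term of Lemma~\ref{le:dp}.

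The first term appears in line~\ref{line:close}. Consider a term $\phi(x-1,z)+H[z,y]$, where $H=H_{u_x}^v$. Let $z^*\le z$ be the last step of $\phi(x-1,\cdot)$ not exceeding $z$, and let $y^*\le y$ be the last step of $H[z^*,\cdot]$ not exceeding $y$. Then $\phi(x-1,z^*)=\phi(x-1,z)$ and $H[z^*,y^*]=H[z^*,y]\ge H[z,y]$. Hence line~\ref{line:push}, executed for the cell $(x-1,z^*)$, writes at least our term into $f[x,y^*]$. Line~\ref{line:close} carries it along the row to $f[x,y]$.
\end{proof}

The algorithm processes the nodes $u$ of $A$ in postorder. For an inner node it calls $\sweep(u,v,y_0)$ for every $y_0$. For a non-root node it then builds $H_u^v$ by Lemma~\ref{le:H}. The answer is the last cell of the sweep for the two roots and $y_0=0$.

We call an execution of line~\ref{line:push} a \emph{push}. Apart from the pushes, the algorithm takes $O(nm^2)$ time. Row $0$ has a single step, so it makes at most $b+1$ pushes per sweep, which fits in the same bound. It remains to count the pushes from the other rows.

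\subsection{Big and Small Subtrees}

For an inner node $u$ and $2\le x\le a$, call the pair $(L,R)=(u(0,x-1],u_x)$ a \emph{junction}, and call $L$ and $R$ its \emph{sides}. Bracketing the children of every node as $((u_1u_2)u_3)\cdots$ turns $A$ into a binary tree, and the junctions are its nodes with two children. There are fewer than $n$ of them. Two sides are either disjoint or nested, and a side that properly contains one side of a junction contains both.

The number of pushes into row $x$ is at most the number of steps of row $x-1$ times the largest number of steps in a row of $H_{u_x}^v$. For $W$-bounded scores, Observation~\ref{obs:mono} bounds this by
\begin{equation}\label{eq:push}
\min(b+1,2W|L|)\cdot\min(b+1,2W|R|).
\end{equation}

Call the shorter side of a junction light, breaking ties arbitrarily. Exploiting only the light side, as Klein~\cite{Klein98} does, would already give $O(Wnm^2\log n)$ time by part (i) of the next lemma. To lose no logarithm we exploit both sides, and separate big and small subtrees as in~\cite[Section~5.3]{DG18}. The inequality in part (ii) is familiar from knapsack problems on trees.

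\begin{lemma}\label{le:sum}
With the sums taken over all junctions $(L,R)$ of $A$:
\begin{enumerate}
\item[(i)] $\sum\min(|L|,|R|)\le n\log_2 n$,
\item[(ii)] $\sum\min(\tau,|L|)\cdot\min(\tau,|R|)\le 4n\tau$ for every real $\tau\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Moving from a light side to its junction at least doubles the length. So every position lies in at most $\log_2 n$ light sides, which gives (i).

For (ii), call a side big if its length exceeds $\tau$, and small otherwise. There are three kinds of junctions.

If both sides are small, the term $|L||R|$ counts the pairs of positions $p\in L$, $q\in R$. Such a pair determines the junction and satisfies $0<q-p<2\tau$. These terms sum to at most $2n\tau$.

If exactly one side is small, the term is $\tau$ times the length of that side. These small sides are pairwise disjoint, since one that properly contained another would also contain a big side. So these terms sum to at most $n\tau$.

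If both sides are big, the term is $\tau^2$. The inclusion-minimal big sides are disjoint, so there are at most $n/\tau$ of them. They are the leaves of the tree formed by them and their ancestors, and every junction with two big sides has two children in this tree. So there are at most $n/\tau$ such junctions, and they contribute at most $n\tau$.
\end{proof}

\begin{lemma}\label{le:pushes}
For every $b\ge0$, the sum of \eqref{eq:push} over all junctions of $A$ is at most $8Wn(b+1)$.
\end{lemma}
\begin{proof}
Let $\tau=(b+1)/(2W)$. Then \eqref{eq:push} equals $4W^2\min(\tau,|L|)\min(\tau,|R|)$. If $\tau\ge1$, Lemma~\ref{le:sum}(ii) bounds the sum by $16W^2n\tau=8Wn(b+1)$. If $\tau<1$, each of the fewer than $n$ terms is at most $(b+1)^2<2W(b+1)$.
\end{proof}

There are $m+1$ choices of $y_0$, and each of them leads to $O(Wnm)$ pushes over all nodes of $A$.

\begin{theorem}\label{th:plain}
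For $W$-bounded scores, a structure of length $n$ can be optimally aligned with a plain sequence of length $m$ in $O(Wnm^2)$ time.
\end{theorem}

\subsection{Real Scores}

Now let the scores be real numbers or $-\infty$, which we only add and compare. They may depend arbitrarily on the positions in $A$, but on the positions in $B$ only through their letters. Suppose that $B$ uses $\sigma$ distinct letters. The algorithm stays the same, and we need another reason why a short substring has few steps.

Given a string $X$, call an index $y$ \emph{$s$-new} if $y=0$, or if $X[1..y]$ has a subsequence of length at most $s$ that $X[1..y-1]$ does not have. The following bound is known from the study of piecewise testable languages (see~\cite{MT15}), and we include a proof.

\begin{lemma}\label{le:simon}
A string with at most $\sigma$ distinct letters has at most $\binom{s+\sigma}{\sigma}$ indices that are $s$-new.
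\end{lemma}
\begin{proof}
We use induction on $s+\sigma$. If $s=0$ or the string is empty, only the index $0$ is $s$-new. Otherwise write $X=X_0cX_1$, where this $c$ is the last position at which some letter occurs for the first time. Then $X_0$ has at most $\sigma-1$ distinct letters, so at most $\binom{s+\sigma-1}{\sigma-1}$ of the $s$-new indices are at most $|X_0|$.

Suppose that $|X_0|+1+y$ is $s$-new because of a word $w$, where $y\ge1$. Write $w=w_0w_1$, where $w_0$ is the longest prefix of $w$ that is a subsequence of $X_0c$. Every letter of $X$ occurs in $X_0c$, so $|w_1|\le s-1$. For every $y'\ge0$, the word $w$ is a subsequence of $X_0cX_1[1..y']$ exactly when $w_1$ is a subsequence of $X_1[1..y']$. Hence $y$ is $(s-1)$-new in $X_1$. The same holds trivially for $y=0$. So there are at most $\binom{s-1+\sigma}{\sigma}$ further $s$-new indices, and the two binomial coefficients add up to $\binom{s+\sigma}{\sigma}$.
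\end{proof}

The score of an alignment of a run $F$ is determined by the set of matched positions of $F$ and the letters that they are matched with. These letters form a subsequence of length at most $|F|$. Therefore $\simi(F,v(y_0,y])$ can increase only when $y-y_0$ is $|F|$-new in the suffix of $B$ after $y_0$. This also covers the rows of $H_u^v$, because $H_u^v[y,y']=\simi(u,v(y,y'])$ for a plain $B$.

Since $\binom{s+\sigma}{\sigma}\le(2s)^\sigma$ for $s\ge1$, a side of length $s$ gives at most $2^\sigma\min(\tau,s)^\sigma$ steps, where $\tau=(m+1)^{1/\sigma}$. By Lemma~\ref{le:sum}(ii), the number of pushes at all junctions for one $y_0$ is at most
\[
4^\sigma\sum\bigl(\min(\tau,|L|)\min(\tau,|R|)\bigr)^\sigma\le 4^\sigma\tau^{2\sigma-2}\cdot4n\tau=O(nm^{2-1/\sigma}).
\]

\begin{theorem}\label{th:real}
For every fixed $\sigma$ and real scores as above, a structure of length $n$ can be optimally aligned with a plain sequence of length $m$ over $\sigma$ letters in $O(nm^{3-1/\sigma})$ time.
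\end{theorem}

\section{Optimal \texorpdfstring{$O(n^3)$}{O(n3)} Algorithm for Two Structures}\label{se:two}

We return to $W$-bounded scores and let $B$ have arcs. An arc of $B$ may now enclose many children of $u$, so the sweep has to jump over many rows at once. Moreover, the tables of $A$ and the tables of $B$ depend on each other.

\subsection{Jumps in Both Directions}

We add one instruction to $\sweep$, directly after line~\ref{line:close}. If $y<b$ and $v_{y+1}$ is an arc, then for every step $x'$ of $H_{v_{y+1}}^u[x,\cdot]$ we set
\begin{equation}\label{eq:cross}
f[x',y+1]:=\max\bigl(f[x',y+1],\,f[x,y]+H_{v_{y+1}}^u[x,x']\bigr).
\end{equation}
We call this a \emph{cross push}. It is made from every cell, whether or not that cell is a step. As $x'\ge x$, its target has not been visited yet.

\begin{lemma}\label{le:sweep2}
Lemma~\ref{le:sweep} holds for the extended procedure and an arbitrary $B$.
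\end{lemma}
\begin{proof}
By Lemma~\ref{le:dp}, a cross push never writes a value larger than $\phi$ of its target. The first two kinds of terms are handled as before. For a term $\phi(z,y-1)+H_{v_y}^u[z,x]$, let $x^*$ be the last step of $H_{v_y}^u[z,\cdot]$ not exceeding $x$. The cell $(z,y-1)$ writes exactly this term into $f[x^*,y]$, and line~\ref{line:close} carries it down the column to $f[x,y]$.
\end{proof}

We write $\sweep(v,u,x_0)$ for the same procedure with the inputs exchanged. Algorithm~\ref{alg:main} shows the whole computation.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\ForAll{nodes $u$ of $A$ in postorder}
\ForAll{nodes $v$ of $B$ in postorder}
\If{$u$ and $v$ are inner}
\State call $\sweep(u,v,y_0)$ for all $0\le y_0\le b$
\State call $\sweep(v,u,x_0)$ for all $0\le x_0\le a$
\State store $\simi(\ins(u),\ins(v))$
\EndIf
\State \textbf{if} $v$ is inner and $u$ is not the root \textbf{then} compute $H_u^v$
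\State \textbf{if} $u$ is inner and $v$ is not the root \textbf{then} compute $H_v^u$
\EndFor
\EndFor
\end{algorithmic}
\caption{Aligns two structures. The answer is the value stored for the two roots.}
\label{alg:main}
\end{algorithm}

The sweeps for $(u,v)$ read the tables $H_{u_x}^v$ and $H_{v_y}^u$, which were computed for the earlier pairs $(u_x,v)$ and $(u,v_y)$. By Lemma~\ref{le:H}, the tables $H_u^v$ and $H_v^u$ need only the results of the current sweeps and the values stored for these earlier pairs. So everything is available when it is needed.

\subsection{Final Analysis}

Fix an inner node $v$ and an index $y_0$, and consider the calls $\sweep(u,v,y_0)$ for all inner nodes $u$ together.

They visit $\sum_u(a+1)(b+1)=O(nm)$ cells, and this also bounds the pushes from row $0$. The bound \eqref{eq:push} relied only on Observation~\ref{obs:mono}, so it is still valid. By Lemma~\ref{le:pushes}, whose threshold now depends on the degree of $v$, there are $O(Wn(b+1))$ other pushes.

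A row of $H_{v_y}^u$ has at most $2W|v_y|$ steps. The children of $v$ are disjoint, so one row of a sweep makes at most $\sum_y2W|v_y|\le2Wm$ cross pushes. The calls have $\sum_u(a+1)=O(n)$ rows in total, hence $O(Wnm)$ cross pushes.

Thus every choice of $(v,y_0)$ costs $O(Wnm)$ time, and there are at most $2m+1$ choices. Building all tables $H_u^v$ takes $O(n\sum_v(b+1)^2)=O(nm^2)$ time. This half of Algorithm~\ref{alg:main} therefore runs in $O(Wnm^2)$ time, and the mirrored half runs in $O(Wn^2m)$ time.

\begin{theorem}\label{th:main}
For $W$-bounded scores, two structures of lengths $n$ and $m$ can be optimally aligned in $O(Wnm(n+m))$ time.
\end{theorem}

\section{Affine Gaps}\label{se:affine}

In this section $B$ is plain again, and all scores of elements are integers in $[-W,W]$. In addition, every maximal block of consecutive deletions lowers the score by $g_{\mathrm{del}}$, and every maximal block of consecutive insertions lowers it by $g_{\mathrm{ins}}$. Both are integers in $[0,W]$. We call these blocks \emph{gaps}. The cost of extending a gap is already part of the scores.

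It can now pay off to end exactly at a given letter, so the steps no longer describe a table. What survives is that a light side has small entries. We exploit this with a divide and conquer on the sequence.

\myparagraph{Tables.}
A \emph{state} is a pair $(y,\theta)$, where $0\le y\le m$ and $\theta\in\{\tM,\tD,\tI\}$ is the type of the most recent column: match, deletion or insertion. For a run $F$ of $A$, let $D_F[(y,\theta),(y',\theta')]$ be the largest score of an alignment of $F$ with $B[y+1..y']$ that follows a column of type $\theta$ and ends with a column of type $\theta'$. A gap is charged at its first column, so one that continues the preceding column is not charged again. The empty alignment requires $\theta'=\theta$, and the entry is $-\infty$ if there is no alignment. The answer is $\max_{\theta'}D_A[(0,\tM),(m,\theta')]$.

Let $\otimes$ denote the max-plus product. Cutting an alignment after the last position of $L$ shows that $D_{LR}=D_L\otimes D_R$ for every junction $(L,R)$.

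All other tables take $O(m^2)$ time each. The table $D_\emptyset$ of the empty run has zeros on the diagonal. Its only other finite entries are $D_\emptyset[(y,\theta),(y',\tI)]$ for $y<y'$, equal to $0$ if $\theta=\tI$ and to $-g_{\mathrm{ins}}$ otherwise. So multiplying by $D_\emptyset$ amounts to computing running maxima. For a non-root node $u$ we have $D_u=D_\emptyset\otimes D_u^\circ\otimes D_\emptyset$, where $D_u^\circ$ allows only alignments consisting of a single piece led by $u$. An entry of $D_u^\circ$ takes constant time. For a free position this is immediate. For an arc, we try the types of the first column and of the column before the last one, and look up $D_{\ins(u)}$.

\begin{observation}\label{obs:range}
If $F$ is non-empty and $y<y'$, then $|D_F[(y,\theta),(y',\theta')]|\le4W|F|$ for all $\theta,\theta'$.
\end{observation}
Indeed, there is an alignment ending with any given type, as it can end with the last position of $F$, the last letter, or both. Every alignment has at most $|F|$ elements with a non-zero score and at most $2|F|+1$ gaps.

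\myparagraph{Products.}
We use the result of Alon, Galil and Margalit~\cite{AGM97}: for every fixed $\eps>0$, the max-plus product of two $\ell\times\ell$ matrices whose finite entries are integers in $[-\rho,\rho]$ can be computed in $\Ot(\rho\ell^{\omega+\eps})$ time. In our products only one factor is small. We truncate the other one, similarly to Mao~\cite{Mao21}.

\begin{lemma}\label{le:product}
Let $F$ be a non-empty run, and let $Y$ be a matrix indexed by the states, with entries that are integers or $-\infty$. Then $D_F\otimes Y$ and $Y\otimes D_F$ can be computed in $\Ot(W|F|m^{\omega+\eps})$ time.
\end{lemma}
\begin{proof}
The two products are symmetric, so consider the first one, and let $\rho=4W|F|$. A recursive call for an interval $J\subseteq[0,m]$ accounts for all terms $D_F[i,k]+Y[k,j]$ in which the positions of the states $i$ and $k$ lie in $J$. If $|J|=1$, there are $O(m)$ terms and we evaluate them directly.

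Otherwise, split $J$ into a left half $J_1$ and a right half $J_2$ and recurse on both. Terms with $i$ in $J_2$ and $k$ in $J_1$ are $-\infty$, so it remains to handle $i$ in $J_1$ and $k$ in $J_2$. For these, $|D_F[i,k]|\le\rho$ by Observation~\ref{obs:range}. For each column $j$, let $\mu_j$ be the maximum of $Y[k,j]$ over $k$ in $J_2$, and skip the column if $\mu_j=-\infty$. The best term is at least $\mu_j-\rho$, so entries below $\mu_j-2\rho$ can be replaced by $-\infty$. After subtracting $\mu_j$ from column $j$, all finite entries lie in $[-2\rho,2\rho]$.

We are left with $O(m/|J|)$ products of square matrices of dimension $O(|J|)$. One level of the recursion thus takes $\Ot((m/|J|)^2\rho|J|^{\omega+\eps})=\Ot(\rho m^{\omega+\eps})$ time, and there are $O(\log(m+1))$ levels.
\end{proof}

At every junction we apply Lemma~\ref{le:product} with $F$ being the light side. By Lemma~\ref{le:sum}(i), the lengths of these sides sum to at most $n\log_2n$.

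\begin{theorem}\label{th:affine}
For every fixed $\eps>0$, and integer scores and gap opening costs of absolute value at most $W$, a structure of length $n$ can be optimally aligned with a plain sequence of length $m$ in $\Ot(Wnm^{\omega+\eps})$ time.
\end{theorem}

\section{Implementation Details}\label{se:impl}

If all tables are kept, an optimal alignment is recovered in the usual way, by following the choices that attain the maxima. Here we show that Algorithm~\ref{alg:main} needs much less space to compute the optimal score.

\myparagraph{One pair of nodes.}
All sweeps share one array $f$ of size $O(nm)$, and the stored values $\simi(\ins(u),\ins(v))$ take $O(nm)$ space too. We never write out $H_u^v$ in full. In the proof of Lemma~\ref{le:H}, row $y$ of $H_u^v$ depends only on row $y+1$, on the stored values and on the results of the sweeps for $y_0=y$ and $y_0=y+1$. So we run the sweeps in the order $y_0=b,\dots,0$, keep two rows at a time, and convert each finished row into its list of steps. The mirrored sweeps are handled in the same way.

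\myparagraph{Lists of steps.}
For a fixed $u$, the tables $H_u^v$ have $O(m)$ rows over all $v$, each with at most $2W|u|$ steps. We discard them once the parent of $u$ is finished. At any moment, the finished nodes with an unfinished parent are pairwise disjoint. Together with the current node they have total length at most $2n$, so their lists take $O(Wnm)$ space.

A table $H_v^u$ takes $O(Wn|v|)$ space and is read only for the pair consisting of $u$ and the parent of $v$. We discard it afterwards. The same argument, applied to the inner loop, shows that these tables also take $O(Wnm)$ space.

\begin{theorem}
For $W$-bounded scores, the optimal score of an alignment of two structures of lengths $n$ and $m$ can be computed in $O(Wnm(n+m))$ time and $O(Wnm)$ space.
\end{theorem}

\section{Lower Bounds}\label{se:lower}

In all reductions of this section $B$ is plain, and the score of an element depends only on the letters in it and on its kind.

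\subsection{Cubic Time is Necessary}

We start from a result of Abboud, Backurs and Vassilevska Williams, specialized to three strings.

\begin{theorem}[\cite{ABV15a}]
There is a constant-size alphabet such that, for any $\eps>0$, computing the length of a longest common subsequence of three strings of length $n$ over this alphabet in $O(n^{3-\eps})$ time would refute SETH.
\end{theorem}

Given strings $X,Y,Z$, let $A$ be $X$ followed by its reverse, with an arc between the two copies of every position. Let $B$ be $Y$ followed by the reverse of $Z$, the latter written in a primed copy of the alphabet. An arc with the letter $c$ scores $1$ if its left end is matched with $c$ and its right end with $c'$. All other scores are $0$.

The arcs that score, read from the outermost one, spell a common subsequence of $X$, $Y$ and $Z$. Conversely, every common subsequence gives such an alignment.

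\begin{theorem}
There is a fixed scoring scheme with scores in $\{0,1\}$ for which an $O((n+m)^{3-\eps})$ time algorithm, for any $\eps>0$, would refute SETH.
\end{theorem}

\subsection{Checking Four Cliques}

The combinatorial clique conjecture states that, for every $k\ge3$ and $\delta>0$, no combinatorial algorithm detects a $k$-clique in a graph on $\nu$ vertices in $O(\nu^{k-\delta})$ time. As usual, this informal term excludes fast matrix multiplication. Abboud, Backurs and Vassilevska Williams~\cite{ABV15b} reduced clique detection to parsing by listing small cliques in the string and testing three of them. We let the structure choose a fourth one.

Fix $k$ and a graph on $\{1,\dots,\nu\}$ without loops. List its $k$-cliques, of which there are at most $\nu^k$, and assume that there is at least one. For a $k$-clique $C$, let $\mem_C(r)=1$ if $r\in C$, and let $\non_C(r)=1$ if $r$ is not adjacent to some vertex of $C$. Both are $0$ otherwise. Then $C\cup C'$ is a clique on $2k$ vertices exactly when no $r$ has $\mem_C(r)=\non_{C'}(r)=1$. The \emph{block} of $C$ is the binary string
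\[
\beta(C)=\non_C(\nu)\cdots\non_C(1)\ \mem_C(1)\cdots\mem_C(\nu).
\]

A \emph{slot} is a sequence of $2\nu$ positions of $A$, named $o_\nu,\dots,o_1,i_1,\dots,i_\nu$. The \emph{checker} of a $k$-clique $T$ consists of three slots and $3\nu$ arcs. For every $r$, the arcs connect $i_r$ of the first slot with $o_r$ of the second, $i_r$ of the second with $o_r$ of the third, and $i_r$ of the third with $o_r$ of the first. Each of the three families is nested, the first two are disjoint, and the third encloses them, so no arcs cross.

All positions $o_r$ carry one letter, and $i_r$ carries one of two other letters, which records $\non_T(r)$. An arc is \emph{satisfied} if both its ends are matched with bits and the following holds: if $i_r$ is matched with $1$, then $o_r$ is matched with $0$ and $\non_T(r)=0$.

\begin{observation}\label{obs:checker}
Suppose that the slots of the checker of $T$ are matched, position by position, with $\beta(X)$, $\beta(Y)$ and $\beta(Z)$. Then all its arcs are satisfied exactly when $T\cup X\cup Y\cup Z$ is a clique on $4k$ vertices.
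\end{observation}
Indeed, the first family tests $X$ against $Y$ and $T$, the second tests $Y$ against $Z$ and $T$, and the third tests $Z$ against $X$ and $T$. It remains to select one checker and to force each of its slots into a single block. We do so first with gap opening costs and then with large scores.

\subsection{Affine Gaps are Harder}

Let $C_1,\dots,C_N$ be the $k$-cliques. Over six letters, define
\[
B=\$\ {*}\ \langle\,\beta(C_1)\,\rangle\ {*}\ \langle\,\beta(C_2)\,\rangle\ {*}\ \cdots\ \langle\,\beta(C_N)\,\rangle\ {*}\ \$ .
\]
For a $k$-clique $T$, let $A_T=\$\,\langle\text{slot}\rangle\,\langle\text{slot}\rangle\,\langle\text{slot}\rangle\,\$$. The slots form the checker of $T$, the brackets are free, and an \emph{outer arc} connects the two letters $\$$. Let $A=\circ\,A_{C_1}\cdots A_{C_N}\,\circ$, where the letters $\circ$ are free. Both strings have length $O(\nu^{k+1})$.

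An outer arc with both ends matched with $\$$ scores $15$. A satisfied arc scores $0$, and so does a bracket matched with the same bracket. Every other element with a match scores $-15$. Finally, $g_{\mathrm{del}}=5$ and $g_{\mathrm{ins}}=1$.

\begin{lemma}
Some alignment has a positive score if and only if the graph has a $4k$-clique.
\end{lemma}
\begin{proof}
Split a $4k$-clique into $k$-cliques $T,X,Y,Z$, with $X,Y,Z$ in the order of the list. Match the outer arc of $A_T$ with the ends of $B$, and the three bracketed slots with the bracketed blocks of $X$, $Y$ and $Z$. There are two deletion gaps and four insertion gaps, so the score is $15-10-4=1$.

Conversely, a positive score requires the outer arc of some $A_T$ to be matched with the two ends of $B$, and this is then the only element with a positive score. Everything outside $A_T$ is deleted. Because of the letters $\circ$, this gives two deletion gaps, so at most $4$ further points can be lost. Hence no element scores $-15$ and there is no third deletion gap. It follows that all positions of $A_T$ are matched, its brackets are matched with equal brackets, its checker arcs are satisfied, and no letter $*$ is matched.

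In $B$, the first $\$$ and every closing bracket are followed by $*$. So an insertion gap starts after the first $\$$ of $A_T$ and after each of its three closing brackets. These four gaps use up the remaining points. Therefore there is no insertion between the brackets of a slot, and each slot is matched with the $2\nu$ letters that follow an opening bracket, that is, with a block. Now Observation~\ref{obs:checker} gives a $4k$-clique.
\end{proof}

An $O((n+m)^{4-\eps})$ time algorithm would thus detect a $4k$-clique in $O(\nu^{(k+1)(4-\eps)})$ time. For $k>4/\eps$ this exponent is smaller than $4k$.

\begin{theorem}
There is a fixed integer scoring scheme with affine gaps such that, under the combinatorial clique conjecture, no combinatorial algorithm aligns a structure with a plain sequence over six letters in $O((n+m)^{4-\eps})$ time, for any $\eps>0$.
\end{theorem}

\subsection{Large Scores are Harder}

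We return to linear gap costs. Fix $d\ge1$, let $s=\lceil\nu^{k/d}\rceil$, and repeat cliques so that the list has exactly $s^d$ entries. The blocks are the words of level $0$. For $1\le r\le d$, a word of level $r$ consists of $s$ consecutive words of level $r-1$, separated by $s-1$ copies of a letter $c_r$. Let $U$ be the single word of level $d$, and let
\[
B=\$\ U\ c_{d+1}\ U\ c_{d+1}\ U\ \$ .
\]
This string has length $O(\nu^{k+1})$ and uses $d+4$ letters.

On the side of the structure, let $S_0$ be a slot and $S_r=c_r^{\,s}\,S_{r-1}\,c_r^{\,s}$, where all letters $c_r$ are free. Define $A_T=\$\,S_d\,c_{d+1}\,S_d\,c_{d+1}\,S_d\,\$$. As before, the slots form the checker of $T$, and an outer arc connects the two letters $\$$. Let $K=|A_T|+1=O(s+\nu)$. Divide the distinct $k$-cliques into at most $s$ groups of size at most $\lceil\nu^k/s\rceil$. For each group we create one instance, in which $A$ is the concatenation of $A_T$ over the group. Its length is $n=O(\nu^{k+1})$.

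A satisfied arc scores $1$, and a letter $c_r$ matched with $c_r$ scores $K^r$. We call these the elements of level $0$ and level $r$, respectively. An outer arc with both ends matched with $\$$ scores $\Gamma=nK^{d+1}$. All other scores are $0$. Let
\[
\Theta=\Gamma+2K^{d+1}+3(s-1)\sum_{r=1}^dK^r+3\nu .
\]

\begin{lemma}
Some alignment has score at least $\Theta$ if and only if a clique $T$ from the group extends to a $4k$-clique.
\end{lemma}
\begin{proof}
Suppose that $T\cup X\cup Y\cup Z$ is a $4k$-clique. Match the outer arc of $A_T$ and its two letters $c_{d+1}$. Match the slots with $\beta(X)$, $\beta(Y)$ and $\beta(Z)$ in the three copies of $U$. In the word of level $r$ that contains a chosen block, all $s-1$ letters $c_r$ can be matched, some to the left and the others to the right of $S_{r-1}$. The score is $\Theta$.

Conversely, an alignment in which no outer arc scores $\Gamma$ has score at most $nK^{d+1}<\Theta$. So the outer arc of some $A_T$ is matched with the ends of $B$, and nothing outside $A_T$ is matched. For every $r\ge1$, the elements of levels below $r$ then contribute at most $|A_T|K^{r-1}<K^r$. In particular, both letters $c_{d+1}$ must be matched with $c_{d+1}$, so each copy of $S_d$ can be matched only inside its own copy of $U$.

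We continue by downward induction on $r$. Suppose that the levels above $r$ contribute exactly their share of $\Theta$, and that each copy of $S_r$ is confined to its own word of level $r$. Then there are at most $3(s-1)$ elements of level $r$. The lower levels cannot make up for a missing one, so all letters $c_r$ of the three words are matched with letters $c_r$ of $A_T$. These lie outside the copies of $S_{r-1}$. An alignment preserves the order, so each copy of $S_{r-1}$ is confined to one word of level $r-1$.

In the end, each slot is confined to one block and all $3\nu$ arcs are satisfied. A slot and a block have the same length, so they are matched position by position, and Observation~\ref{obs:checker} applies.
\end{proof}

All scores are polynomial in $n+m$. With an $O((n+m)^{4-1/d-\eps})$ time algorithm, solving all instances takes $O(\nu^{k/d+(k+1)(4-1/d-\eps)})=O(\nu^{4k+4-\eps k})$ time. For $k>4/\eps$ the exponent is again smaller than $4k$. Setting $d=\sigma-4$ shows that the saving of $1/\sigma$ in Theorem~\ref{th:real} is optimal up to an additive $O(1/\sigma^2)$.

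\begin{theorem}
Let $\sigma\ge5$ and $\eps>0$. Under the combinatorial clique conjecture, no combinatorial algorithm aligns a structure with a plain sequence over $\sigma$ letters, with linear gap costs and polynomially bounded integer scores, in $O((n+m)^{4-1/(\sigma-4)-\eps})$ time.
\end{theorem}

\end{document}
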